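\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\prk}{prk}

\begin{document}
\title[Self-similarity of mapping class groups and of $\Aut(F_n)$]
{Self-similarity of mapping class groups and of automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E08, 20E36, 20F36, 57K20}
\keywords{Self-similar groups, virtual endomorphisms, mapping class groups, automorphisms of free groups}

\begin{abstract}
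We determine which mapping class groups of compact oriented surfaces, and
which of the groups $\Aut(F_n)$ and $\Out(F_n)$, have a faithful self-similar
action on a rooted tree. Only those commensurable with $\ZZ^k$ or
$F_2\times\ZZ^k$ do. The actions are not assumed to be transitive or
finite-state. For the proof we show that, if $n\geq3$, every injective
homomorphism from a finite index subgroup of $\Aut(F_n)$ to $\Aut(F_n)$ is a
conjugation.
\end{abstract}
\maketitle

\section{Groups as self-similar groups}\label{intro}

Let $X$ be a finite alphabet. The set $X^*$ of finite words over $X$ is a
rooted tree. An action of a group $G$ on this tree is \emph{self-similar} if
for every $g\in G$ and $x\in X$ there is some $g|_x\in G$ with
\[ g(xw)=g(x)\,g|_x(w)\qquad\text{for all } w\in X^*. \]
The group $G$ is called \emph{self-similar} if it has a faithful action of
this kind (see \cite{nek}). We do not require $G$ to be transitive on $X$, and
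an element may have infinitely many different iterated sections $g|_x$,
$(g|_x)|_y,\ldots$

A basic problem of the subject is to recognize the groups with this property.
The groups $\ZZ^n\rtimes\GL_n(\ZZ)$ have it \cite{bs}. For irreducible
lattices in semisimple groups, Kapovich \cite{kap} showed that faithful
self-similar actions which are transitive on $X$ characterize the lattices
virtually isomorphic to arithmetic ones. Mapping class groups, $\Aut(F_n)$ and
$\Out(F_n)$ are the usual companions of arithmetic groups. They are residually
finite, so the obvious obstruction does not apply to them. Two further results
make the question natural for these groups. Picantin \cite{pic} realized the
positive braid monoids by finite automata, and Zaremsky \cite{zar} proved that
every finitely presented self-similar group embeds in a finitely presented
simple group. To our knowledge the question has been open for all three
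families. We answer it completely.

Let $S_{g,n}^b$ be the compact connected oriented surface of genus $g$ with
$n$ marked points and $b$ boundary components. Its mapping class group
$\Mod(S_{g,n}^b)$ fixes the boundary pointwise and may permute the marked
points.

\begin{thm}\label{main}\hspace*{\fill}
\begin{enumerate}
\item $\Mod(S_{g,n}^b)$ is self-similar if and only if $3g+n+b\leq4$.
\item $\Out(F_n)$ is self-similar if and only if $n\leq2$.
\item $\Aut(F_n)$ is self-similar if and only if $n\leq1$.
\end{enumerate}
The same answers hold for all groups abstractly commensurable with these.
\end{thm}

This includes the braid group $B_n=\Mod(S_{0,n}^1)$, which is thus
self-similar only for $n\leq3$.

A self-similar action is given by finitely many homomorphisms from finite
index subgroups of $G$ to $G$. The idea of controlling them by a rigidity
theorem is taken from \cite{kap}, which is the closest earlier work. For our
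groups no classification of all such homomorphisms is known. For instance,
pure braid groups map onto free groups and so have a great many of them. We
show that it suffices to know the injective ones. These are known for mapping
class groups \cite{bm,sha} and for $\Out(F_n)$ \cite{fh,hhw}. For $\Aut(F_n)$
we prove the following.

\begin{thm}\label{rigid}
Let $n\geq3$ and let $H$ be a finite index subgroup of $\Aut(F_n)$. For every
injective homomorphism $\varphi:H\to\Aut(F_n)$ there is some
$\theta\in\Aut(F_n)$ with $\varphi(\alpha)=\theta\alpha\theta^{-1}$ for all
$\alpha\in H$.
\end{thm}

If $\varphi(H)$ is assumed to have finite index, this is the computation of
the abstract commensurator of $\Aut(F_n)$ by Bridson and Wade \cite{bw2}. We
need the statement without that assumption. Our proof uses their theorem on
direct products of free groups \cite{bw1}.

\section{Virtual endomorphisms of rigid groups}\label{criterion}

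The negative statements in Theorem \ref{main} will all follow from one
criterion. We call a subgroup \emph{almost normal} if its normalizer has
finite index.

\begin{defn}\label{defrigid}
An infinite group $E$ is \emph{rigid} if it has the following properties.
\begin{itemize}
\item[(D)] $E$ has a torsion-free finite index subgroup of finite
cohomological dimension.
\item[(C)] Every nontrivial almost normal subgroup of $E$ has trivial
centralizer.
\item[(R)] Every injective homomorphism from a finite index subgroup of $E$
to $E$ is the restriction of an inner automorphism of $E$.
\end{itemize}
\end{defn}

\begin{prop}\label{mainprop}
Let $E$ be rigid and let $\pi:G\to E$ be a homomorphism whose kernel is
central and whose image has finite index. Then $G$ is not self-similar.
\end{prop}

We translate self-similarity into algebra in \ref{virtual}, prove the
proposition in \ref{invariant}, and collect the known rigid groups that we
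need in \ref{known}.

\subsection{Self-similar actions and virtual endomorphisms}\label{virtual}

A \emph{virtual endomorphism} of $G$ is a homomorphism $\varphi:H\to G$
defined on a finite index subgroup $H$ of $G$. A subgroup $M$ is
\emph{invariant} under $\varphi$ if $M\subseteq H$ and
$\varphi(M)\subseteq M$. The next lemma is standard (compare \cite{nek,dss}).

\begin{lem}\label{dictionary}
The following are equivalent for a group $G$.
\begin{enumerate}
\item $G$ is self-similar.
\item There are finitely many virtual endomorphisms of $G$ with no nontrivial
common invariant subgroup.
\item There are finitely many virtual endomorphisms of $G$ with no nontrivial
common invariant subgroup that is normal in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a faithful self-similar action, let $H$ be the kernel of the action on
$X$. The maps $g\mapsto g|_x$ are homomorphisms $H\to G$. A subgroup invariant
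under all of them fixes every word, by induction on its length. So (1) implies
(2), and (2) clearly implies (3).

Let $\varphi_i:H_i\to G$ be as in (3). Let $X$ be the disjoint union of the
sets $G/H_i$. Choose a representative $t_x$ of each coset $x$, taking $t_x=1$
for $x=H_i$. The recursion
\[ g(xw):=(gx)\;\varphi_i(t_{gx}^{-1}g\,t_x)(w)\qquad(x\in G/H_i) \]
defines a self-similar action. Its kernel is normal, and by taking $x=H_i$ we
see that it is invariant under $\varphi_i$. Hence it is trivial.
\end{proof}

\begin{cor}\label{closure}
Self-similarity is an invariant of abstract commensurability. The direct
product of two self-similar groups is self-similar.
\end{cor}

\begin{proof}
We use condition (2). Let $G'$ have finite index in $G$. Virtual endomorphisms
of $G'$ are virtual endomorphisms of $G$ with the same invariant subgroups.
Conversely, a virtual endomorphism $\varphi$ of $G$ restricts to one of $G'$
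with domain $G'\cap\varphi^{-1}(G')$, and restriction creates no new invariant
subgroups.

For $G_1\times G_2$ use the maps $(g_1,g_2)\mapsto(\varphi(g_1),1)$ and
$(g_1,g_2)\mapsto(1,\psi(g_2))$, where $\varphi$ and $\psi$ run through
families as in (2) for the two factors. Both projections of a common invariant
subgroup are invariant, hence trivial.
\end{proof}

\subsection{Why is there a common invariant subgroup?}\label{invariant}

We will use that kernels cannot be independent of each other. For normal
subgroups of mapping class groups this observation goes back to Long
\cite{long}.

\begin{lem}\label{intersect}
Let $E$ be an infinite group with property {\rm(C)}. The intersection of
finitely many nontrivial almost normal subgroups of $E$ contains a nonabelian
normal subgroup of $E$.
\end{lem}

\begin{proof}
A finite almost normal subgroup has a centralizer of finite index, so it is
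trivial by (C). Let $N_1,N_2$ be nontrivial and almost normal, and let
$\Gamma$ be a finite index subgroup normalizing both. The groups
$N_i\cap\Gamma$ are infinite and almost normal, so they do not commute with
each other. Their commutator lies in $N_1\cap N_2$. Thus $N_1\cap N_2$ is
nontrivial, and it is again almost normal.

Each of the given subgroups has finitely many conjugates. By induction, the
intersection of all these conjugates is nontrivial. It is normal, and it is
nonabelian by (C).
\end{proof}

From now on let $\pi:G\to E$ be as in Proposition \ref{mainprop}, and put
$Z:=\ker\pi$.

\begin{lem}\label{alternative}
Every virtual endomorphism of $G$ has a restriction $\varphi:H\to G$ to a
finite index subgroup for which one of the following holds.
\begin{itemize}
\item[(a)] The kernel of $\pi\circ\varphi$ is not contained in $Z$.
\item[(b)] There is some $e\in E$ with $\pi(\varphi(g))=e\,\pi(g)\,e^{-1}$ for
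all $g\in H$.
\end{itemize}
\end{lem}

\begin{proof}
By (D) we can choose $H$ such that $\psi:=\pi\circ\varphi$ has torsion-free
image. Suppose that $\ker\psi\subseteq Z$. We claim that $\ker\psi=Z\cap H$.

By (D) the Hirsch lengths of the finitely generated nilpotent subgroups of $E$
are bounded. Their maximum is attained by a subgroup $N$ of $\pi(H)$, since
$\pi(H)$ has finite index. Assume that $\psi(z)\neq1$ for some $z\in Z\cap H$.
Let $\tilde N\subseteq H$ be generated by $z$ and by lifts of finitely many
generators of $N$. It is nilpotent because $Z$ is central. Since
$\ker\psi\subseteq\ker\pi$, the group $\psi(\tilde N)$ maps onto $N$. The
kernel of this map contains $\psi(z)$, which has infinite order. So
$\psi(\tilde N)$ has larger Hirsch length than $N$, a contradiction.

Hence $\psi$ induces an injective homomorphism $\pi(H)\to E$, and (R) gives
(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
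Let $\varphi_i:H_i\to G$ be finitely many virtual endomorphisms. By Lemma
\ref{dictionary} we have to find a nontrivial common invariant subgroup. For
this we may restrict the $\varphi_i$ as in Lemma \ref{alternative}. Put
\[ L_i:=\begin{cases}\ker(\pi\circ\varphi_i)&\text{in case (a),}\\
                     H_i&\text{in case (b).}\end{cases} \]
Each $\pi(L_i)$ is nontrivial and is normalized by $\pi(H_i)$. By Lemma
\ref{intersect} there is a nonabelian normal subgroup $A$ of $E$ contained in
all $\pi(L_i)$. Define
\[ \tilde A:=\pi^{-1}(A),\qquad M:=[\tilde A,\tilde A]. \]
Then $M\neq1$, because $\pi(M)=[A,A]$. For each $i$ we have
$\tilde A=(\tilde A\cap L_i)\cdot Z$. As $Z$ is central, it follows that
\[ M=[\tilde A\cap L_i,\tilde A\cap L_i]\subseteq H_i. \]
In case (a) the group $\varphi_i(L_i)\subseteq Z$ is abelian, so
$\varphi_i(M)=1$. In case (b) we have
$\varphi_i(\tilde A\cap L_i)\subseteq\tilde A$, since $A$ is normal in $E$, so
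$\varphi_i(M)\subseteq M$. Thus $M$ is invariant under every $\varphi_i$.
\end{proof}

\subsection{Known rigid groups}\label{known}

We write $S_{g,n}:=S_{g,n}^0$. The extended mapping class group
$\Mod^\pm(S_{g,n})$ includes the orientation reversing classes.

\begin{prop}\label{list}\hspace*{\fill}
\begin{enumerate}
\item $\Mod^\pm(S_{g,n})$ is rigid if $3g+n\geq5$ and
$(g,n)\notin\{(1,2),(2,0)\}$.
\item $\Out(F_n)$ is rigid if $n\geq3$.
\item $\Aut(F_n)$ satisfies {\rm(D)} and {\rm(C)} if $n\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (D) is classical for mapping class groups. The group $\Out(F_n)$ has
virtual cohomological dimension $2n-3$ \cite{cv}, which gives (D) for
$\Out(F_n)$ and $\Aut(F_n)$.

\smallskip\noindent
\underline{\bf 1.\ and 2.:} For the listed surfaces, (R) is a theorem of
Irmak, Bell--Margalit, Behrstock--Margalit and Shackleton; see \cite{bm,sha}.
For $\Out(F_n)$ it is due to Farb and Handel \cite{fh} if $n\geq4$, and to
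Hensel, Horbez and Wade \cite{hhw} if $n=3$.

All these groups are acylindrically hyperbolic (see \cite[Section 8]{osin})
and have no nontrivial finite normal subgroup. This implies (C) as follows. A
finite almost normal subgroup has finite normal closure by Dietzmann's lemma,
so it is trivial. If (C) failed, a finite index subgroup would therefore
contain two infinite normal subgroups commuting with each other. But in a
non-elementary acylindrical action on a hyperbolic space, an infinite normal
subgroup contains two independent loxodromic elements
\cite[Section 7]{osin}, and their common centralizer is finite.

\smallskip\noindent
\underline{\bf 3.:} Identify $F_n$ with $\Inn(F_n)$. Let $N\neq1$ be almost
normal and let $F'$ be a finite index subgroup of $F_n$ normalizing $N$. Roots
in $F_n$ are unique, so an element $\alpha\neq1$ of $N$ moves some $w\in F'$.
Then $1\neq\alpha(w)w^{-1}\in N\cap F_n$. Being normalized by $F'$, the group
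$N\cap F_n$ is not cyclic, so its centralizer in $F_n$ is trivial. If $\beta$
centralizes $N$, it fixes $N\cap F_n$ pointwise. Then $u^{-1}\beta(u)$
centralizes $N\cap F_n$ for each $u\in F'$. Hence $\beta$ fixes $F'$
pointwise, and $\beta=1$.
\end{proof}

\section{Injections into $\Aut(F_n)$}\label{injections}

In this section we prove Theorem \ref{rigid}. Let $n\geq3$ and $F:=F_n$, let
$H$ have finite index in $\Aut(F)$, and let $\varphi:H\to\Aut(F)$ be
injective. We write $\iota_w$ for the inner automorphism $u\mapsto wuw^{-1}$
and put
\[ B:=\varphi^{-1}(\Inn(F)),\qquad W:=\{w\in F\mid\iota_w\in B\}. \]
The group $B$ is free and normal in $H$. The group $W$ is preserved by $H$.
The equation $\varphi(\iota_w)=\iota_{\eta(w)}$ defines an injective
homomorphism $\eta:W\to F$, and
\begin{equation}\label{equivariant}
\eta(\alpha(w))=\varphi(\alpha)(\eta(w))\qquad(\alpha\in H,\ w\in W).
\end{equation}

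The proof has four parts. In \ref{powers} we show that $W$ contains a power of
every primitive element. In \ref{products} we give a condition for a subgroup
to lie in a free factor of rank two. In \ref{ranktwo} we use it to describe
$\eta$ on such factors, and in \ref{assemble} we construct $\theta$.

\subsection{Powers of primitive elements}\label{powers}

Let $x_1,\ldots,x_n$ be a basis of $F$ and $P:=\langle x_1,x_2\rangle$. For
$i\geq3$ and $w\in P$ define automorphisms
\[ \lambda_i(w):x_i\mapsto wx_i,\qquad \rho_i(w):x_i\mapsto x_iw^{-1}, \]
both fixing the other basis elements. The $2n-3$ groups
\begin{equation}\label{factors}
\lambda_3(P),\ \rho_3(P),\ \ldots,\ \lambda_n(P),\ \rho_n(P),\
\{\iota_w\mid w\in P\}
\end{equation}
are free of rank two and generate their direct product.

\begin{lem}\label{primitive}
Every primitive element $x$ of $F$ has a nontrivial power in $W$.
\end{lem}

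\begin{proof}
Choose a basis with $x_1=x$. The automorphisms
\[ \beta:\quad x\mapsto x,\qquad x_i\mapsto x^{s_i}x_ix^{-t_i}\quad
(2\leq i\leq n) \]
with $s_i,t_i\in\ZZ$ form a free abelian group of rank $2n-2$. The group
$\Out(F)$ contains no such group, since its virtual cohomological dimension is
$2n-3$. So some $\beta\neq1$ of this form lies in $B$. For $w\in P$ and
$i\geq3$ we compute
\begin{gather*}
\beta\lambda_i(w)\beta^{-1}=\lambda_i(x^{-s_i}\beta(w)x^{s_i}),\qquad
\beta\rho_i(w)\beta^{-1}=\rho_i(x^{-t_i}\beta(w)x^{t_i}),\\
\beta\iota_w\beta^{-1}=\iota_{\beta(w)}.
\end{gather*}
Attach the numbers $s_3,t_3,\ldots,s_n,t_n,0$ to the factors \eqref{factors}.
Then $\beta$ normalizes each factor. On the factor with number $u$ it acts
through the automorphism
\[ x\mapsto x,\qquad x_2\mapsto x^{s_2-u}\,x_2\,x^{u-t_2} \]
of $P$. So it centralizes this factor if and only if $u=s_2=t_2$.

Suppose $\beta$ does not centralize a factor. By uniqueness of roots, it then
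fails to commute with some element $\gamma\in H$ of that factor, and
$[\beta,\gamma]$ is a nontrivial element of $B$ in that factor. Since $B$
contains no $\ZZ^2$, this happens for at most one factor.

There are at least three factors, so $s_2=t_2$. Letting $x_i$ play the role of
$x_2$, we get $s_i=t_i$ for all $i$. Now $s_i\neq s_2$ would give two factors
not centralized by $\beta$, namely $\lambda_i(P)$ and $\rho_i(P)$. Hence all
$s_i$ and $t_i$ are equal to one number $s\neq0$, and $\beta=\iota_{x^s}$.
\end{proof}

\subsection{Subgroups fixed by a large product of free groups}\label{products}

Following \cite{hw}, let $\prk(G)$ be the supremum of all $k$ such that $G$
contains a direct product of $k$ nonabelian free groups. For a normal subgroup
$N$ of $G$ we have
\begin{equation}\label{subadditive}
\prk(G)\leq\prk(N)+\prk(G/N).
\end{equation}
Indeed, a factor that meets $N$ nontrivially meets it in a nonabelian free
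group. The product of the remaining factors meets $N$ in a central subgroup,
hence trivially. We use two results from the literature.

\begin{itemize}
\item $\prk(\Aut(F_2))=1$; see \cite[Section 6]{hw}. Also
$\prk(\Out(F_2))=1$, since this group is virtually free.
\item (Bridson--Wade \cite{bw1}) For $n\geq3$, every direct product of $2n-4$
nonabelian free groups in $\Out(F_n)$ fixes a collapsed rose with $n-2$
petals. That is, it preserves up to equivariant isomorphism a simplicial
$F_n$-tree without inversions, with trivial edge stabilizers, one orbit of
vertices and $n-2$ orbits of edges. The vertex stabilizers of such a tree are
free factors of rank two.
\end{itemize}

\begin{lem}\label{fixed}
Let $K\subseteq\Aut(F)$ be a direct product of $2n-4$ nonabelian free groups
which fixes a nonabelian subgroup $J$ of $F$ pointwise. Then $J$ is contained
in a unique free factor of rank two.
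\end{lem}

\begin{proof}
Uniqueness holds because the intersection of two free factors is a free factor
of each of them.

Since $J$ is nonabelian, $K$ contains no nontrivial inner automorphism. So $K$
embeds in $\Out(F)$, and the theorem of Bridson and Wade provides a tree $T$.
The group $K$ acts on $T$ in such a way that
$\alpha(w\cdot p)=\alpha(w)\cdot\alpha(p)$ for $w\in F$ and $p\in T$. In
particular the actions of $K$ and $J$ commute. We assume that $J$ fixes no
vertex and derive a contradiction.

\smallskip\noindent
\underline{\bf $K$ fixes a line pointwise.} A nontrivial elliptic element of
$F$ fixes exactly one vertex, and the product of two such elements with
different fixed vertices is hyperbolic. Hence $J$ contains a hyperbolic
element, with axis $\ell$ say. The stabilizer of $\ell$ in $F$ is cyclic, so a
conjugate of this element in $J$ has an axis $\ell'\neq\ell$. The two axes do
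not share a ray: otherwise the commutator of the two elements would fix an
edge, so they would commute and have the same axis. Thus the nearest point
projection of $\ell'$ to $\ell$ is bounded. The group $K$ acts on $\ell$ by
translations and preserves this projection. So it fixes $\ell$ pointwise.

\smallskip\noindent
\underline{\bf Coordinates on $K$.} After replacing its factors by finite
index subgroups, we may assume that $K$ preserves each of the $2n-4$ orbits of
$F$ on oriented edges. Let $v$ be a vertex of $\ell$ and $V\cong F_2$ its
stabilizer in $F$. Then $K$ preserves $V$. In each orbit $h$ choose an edge
$e_h$ starting at $v$. For $\alpha\in K$ there is a unique $c_h\in V$ with
$\alpha(e_h)=c_he_h$. We put
\[ \alpha_h:=(\iota_{c_h}^{-1}\circ\alpha)|_V\in\Aut(V). \]
Each map $\alpha\mapsto\alpha_h$ is a homomorphism, and all $\alpha_h$ have
the same image in $\Out(V)$.

The homomorphism $\alpha\mapsto(\alpha_h)_h$ is injective. To see this,
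suppose all $\alpha_h$ are trivial. Then all $c_h$ are equal to one element
$c$, and $\iota_c^{-1}\alpha$ fixes $V$ pointwise and fixes every $e_h$. Write
$\bar h$ for the orbit opposite to $h$. The group $F$ is generated by $V$ and
by the elements that carry $e_{\bar h}$ to the reverse of $e_h$. These
elements are unique, so they are fixed as well. Hence $\alpha=\iota_c$ is
inner, and therefore trivial.

\smallskip\noindent
\underline{\bf The constraints coming from $\ell$.} If $\alpha$ fixes an edge
$ge_h$, then $c_h=\alpha(g)^{-1}g$, and so
$\alpha_h=(\iota_g^{-1}\alpha\,\iota_g)|_V$. The two edges of $\ell$ that
start at a given vertex of $\ell$ have the form $ge_h$ and $gue_{h'}$ with
$u\in V$. Both are fixed by $K$. Thus, in $\Aut(V)$,
\begin{equation}\label{turn}
\alpha_{h'}=\iota_u^{-1}\,\alpha_h\,\iota_u\qquad\text{for all }\alpha\in K.
\end{equation}

Suppose that $h\neq h'$ at some vertex of $\ell$. By \eqref{turn} the
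coordinate $\alpha_{h'}$ can be omitted. So $K$ embeds in the group of
$(2n-5)$-tuples of automorphisms of $V$ with equal outer class. This group
maps onto $\Aut(F_2)$ with kernel $F_2^{\,2n-6}$. By \eqref{subadditive},
$\prk(K)\leq2n-5$.

Suppose instead that $h=h'$ at every vertex of $\ell$. Then $u\neq1$, and
\eqref{turn} says that $\alpha_h$ fixes $u$ for all $\alpha\in K$. Apply this
at both ends of one edge of $\ell$. We find that each of two different
coordinates $\alpha_h$ and $\alpha_{\bar h}$ fixes a nontrivial element of $V$
that does not depend on $\alpha$. The inner automorphisms fixing such an
element form a cyclic group. So the kernel of $K\to\Out(V)$ embeds in
$F_2^{\,2n-6}\times\ZZ^2$, and again $\prk(K)\leq2n-5$.

Both cases contradict $\prk(K)\geq2n-4$.
\end{proof}

\subsection{Free factors of rank two}\label{ranktwo}

We recall the classical description of $\Aut(F_2)$ as a mapping class group
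(compare \cite{dfg}, \cite{luo} and \cite[Sections 4.2, 8.1, 9.4]{fm}). It is
the group of extended mapping classes of $S_{1,2}$ that fix both marked
points, and $\Inn(F_2)$ is the point pushing subgroup. The quotient of
$S_{1,2}$ by the hyperelliptic involution that interchanges the marked points
is a sphere with four branch points $q_1,\ldots,q_4$ and one further marked
point $p$. This identifies $\Aut(F_2)$ with the stabilizer of $p$ in
\[ E_5:=\Mod^\pm(S_{0,5}). \]
For primitive $x$, the automorphism $\iota_x$ becomes a product of two
opposite half twists. Its square is $T_aT_b^{-1}$, where $T_a$ and $T_b$ are
the Dehn twists about disjoint curves $a$ and $b$ that enclose complementary
pairs of the $q_j$. We need two consequences.

\begin{itemize}
\item[(i)] Every element of $\Inn(F_2)$ has a positive power that is killed by
forgetting $p$. Indeed, $a$ and $b$ become isotopic, and the generators of
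$\Inn(F_2)$ map into the normal Klein four-group of $\Mod(S_{0,4})$.
\item[(ii)] For primitive $x$, no positive power of $\iota_x^2$ is killed by
forgetting one of the $q_j$. Indeed, exactly one of $a$ and $b$ remains
essential.
\end{itemize}

\begin{lem}\label{local}
For every free factor $P$ of $F$ of rank two there are a free factor $P'$ and
an isomorphism $\theta_P:P\to P'$ with the following property: each primitive
$x\in P$ has a power $x^k\in W$, $k>0$, with $\eta(x^k)=\theta_P(x)^k$.
\end{lem}

\begin{proof}
Choose a basis of $F$ with $P=\langle x_1,x_2\rangle$ and put $N:=W\cap P$. By
Lemma \ref{primitive}, $N$ contains nontrivial powers of $x_1$ and $x_2$. In
particular $\eta(N)$ is nonabelian. The product of the $2n-4$ groups
$H\cap\lambda_i(P)$ and $H\cap\rho_i(P)$ fixes $N$ pointwise. By
\eqref{equivariant} its image under $\varphi$ fixes $\eta(N)$ pointwise. By
Lemma \ref{fixed} there is a unique free factor $P'$ of rank two containing
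$\eta(N)$.

Embed $\Aut(P)$ in $\Aut(F)$ by fixing $x_3,\ldots,x_n$, and put
$\Gamma:=H\cap\Aut(P)$. The group $\Gamma$ preserves $N$. So $\varphi(\Gamma)$
preserves $\eta(N)$, and hence $P'$. We obtain a homomorphism
\[ \sigma:\Gamma\to\Aut(P'),\qquad\alpha\mapsto\varphi(\alpha)|_{P'}. \]
It is injective: if $\sigma(\alpha)=1$, then $\alpha$ fixes $N$ pointwise by
\eqref{equivariant}, so it fixes $x_1$ and $x_2$.

Identify both $P$ and $P'$ with $F_2$. For $w\in F_2$ write
$\bar w\in\Aut(F_2)\subseteq E_5$ for the corresponding inner automorphism of
$F_2$. The group $E_5$ is rigid by Proposition \ref{list}. So there is some
$e\in E_5$ with $\sigma(\alpha)=e\alpha e^{-1}$ for all $\alpha\in\Gamma$.
Consider the injective homomorphism
\[ j:N\to E_5,\qquad j(w):=e^{-1}\,\overline{\eta(w)}\,e. \]
By \eqref{equivariant} we have $j(\alpha(w))=\alpha\,j(w)\,\alpha^{-1}$ for
$\alpha\in\Gamma$. In particular $j(N)$ is a nontrivial almost normal subgroup
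of $E_5$. Let $w\in N$ be such that $\bar w\in\Gamma$. For all $u\in N$ we get
\[ \bar w\,j(u)\,\bar w^{-1}=j(wuw^{-1})=j(w)\,j(u)\,j(w)^{-1}. \]
By property (C) it follows that $j(w)=\bar w$. Thus
\begin{equation}\label{conjugate}
\overline{\eta(w)}=e\,\bar w\,e^{-1}\qquad
\text{for all } w\in N\text{ with }\bar w\in\Gamma.
\end{equation}

By Lemma \ref{primitive}, this applies to a positive power of each primitive
$x\in P$. By (i), some positive power of $\bar x^2$ is then killed by
forgetting the point $e^{-1}(p)$. By (ii) this point must be $p$. Hence
$e\in\Aut(F_2)$, that is, $e$ is an isomorphism $\theta_P:P\to P'$. Equation
\eqref{conjugate} now reads $\eta(w)=\theta_P(w)$.
\end{proof}

\subsection{Construction of the conjugating automorphism}\label{assemble}

\begin{proof}[Proof of Theorem \ref{rigid}]
For a primitive element $x$ of $F$ choose a free factor $P$ of rank two
containing it, and put $\theta_0(x):=\theta_P(x)$. By Lemma \ref{local},
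\[ \theta_0(x)^k=\eta(x^k)\qquad\text{for all sufficiently divisible }k. \]
Since roots are unique, $\theta_0(x)$ does not depend on $P$. It is primitive
in $P'$, and therefore in $F$. Moreover $\theta_0(x^{-1})=\theta_0(x)^{-1}$,
and $\theta_0(xy)=\theta_0(x)\theta_0(y)$ whenever $x$ and $y$ are two members
of one basis.

Let $\theta$ be the endomorphism of $F$ that agrees with $\theta_0$ on one
fixed basis. By these rules, the set of bases on which $\theta$ and $\theta_0$
agree is closed under elementary Nielsen transformations. So it contains every
basis. Hence $\theta$ maps primitive elements to primitive elements. By a
theorem of Lee \cite{lee}, every endomorphism of $F_n$ with this property is
an automorphism.

Finally let $\alpha\in H$ and let $x$ be primitive. We apply
\eqref{equivariant} to a sufficiently divisible power of $x$ and take roots.
This gives $\theta(\alpha(x))=\varphi(\alpha)(\theta(x))$. Primitive elements
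generate $F$, so $\varphi(\alpha)=\theta\alpha\theta^{-1}$.
\end{proof}

Together with Proposition \ref{list} we obtain:

\begin{cor}\label{autrigid}
$\Aut(F_n)$ is rigid for $n\geq3$.
\end{cor}

\section{Examples and non-examples}\label{examples}

We now go through the groups in Theorem \ref{main}. Its last assertion is
Corollary \ref{closure}.

\subsection{The small cases}

The group $\ZZ$ is self-similar, because the map $2k\mapsto k$ has no
nontrivial invariant subgroup. For $\SL_2(\ZZ)$ consider the virtual
endomorphism
\[ \begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto
   \begin{pmatrix}a&2b\\c/2&d\end{pmatrix}, \]
defined on the principal congruence subgroup of level $4$. An invariant
subgroup consists of upper triangular matrices. If it is normal, it consists
of diagonal matrices congruent to the identity modulo $4$, so it is trivial.
Thus $\SL_2(\ZZ)$ is self-similar. By Corollary \ref{closure}, so is every
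group commensurable with $\ZZ^k$ or $F_2\times\ZZ^k$, where $k\geq0$.

This covers $\Out(F_2)\cong\GL_2(\ZZ)$ and the finite groups in Theorem
\ref{main}. For surfaces, cap each boundary component with a once marked disc.
This defines a homomorphism
\begin{equation}\label{cap}
\pi:\Mod(S_{g,n}^b)\to\Mod^\pm(S_{g,n+b})
\end{equation}
whose image has finite index. Its kernel is central and is generated by the
boundary twists \cite[Section 3.6]{fm}. If $3g+n+b\leq4$, the target is finite
or commensurable with $F_2$. Central extensions of free groups split, so
$\Mod(S_{g,n}^b)$ is then commensurable with $\ZZ^k$ or $F_2\times\ZZ^k$.

\subsection{The other mapping class groups}

Let $3g+n+b\geq5$. If $(g,n+b)$ is not $(1,2)$ or $(2,0)$, then Propositions
\ref{mainprop} and \ref{list} apply to \eqref{cap}, and $\Mod(S_{g,n}^b)$ is
not self-similar.

In the two remaining cases we divide by the hyperelliptic involution. This
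maps a torsion-free finite index subgroup of $\Mod(S_{1,2})$, respectively
$\Mod(S_{2,0})$, isomorphically onto a finite index subgroup of
$\Mod^\pm(S_{0,5})$, respectively $\Mod^\pm(S_{0,6})$ (see \cite{luo} and
\cite[Section 9.4]{fm}). Proposition \ref{mainprop} applies to its preimage
under $\pi$, and we conclude by Corollary \ref{closure}.

\subsection{The other automorphism groups}

For $n\geq3$ the groups $\Out(F_n)$ and $\Aut(F_n)$ are rigid, by Proposition
\ref{list} and Corollary \ref{autrigid}. The group $\Aut(F_2)$ has index five
in the rigid group $E_5$. By Proposition \ref{mainprop} none of them is
self-similar. This completes the proof of Theorem \ref{main}.
\hspace*{\fill}$\Box$

\subsection{Artin groups}

Let $n\geq3$. Modulo their centres, the Artin groups of types $A_n$, $B_n$,
$\tilde A_{n-1}$ and $\tilde C_{n-1}$ are finite index subgroups of
$\Mod^\pm(S_{0,n+2})$ \cite{cc}. By Proposition \ref{mainprop} they are not
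self-similar either.

\subsection{Remarks}

Theorem \ref{main} concerns actions whose sections belong to the group itself.
It does not decide whether these groups embed in larger finitely presented
self-similar groups, or in the group of all finite-state automorphisms of a
rooted tree.

The finite index hypothesis in Proposition \ref{mainprop} is used in Lemma
\ref{intersect}, where each kernel must have only finitely many conjugates.
For this reason the proof does not apply to Torelli groups, and we leave their
self-similarity open.

\end{document}
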